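\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{step1}{Step 1}
\newtheorem*{step2}{Step 2}
\newtheorem*{step3}{Step 3}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\tautwo}{\tau^{(2)}}
\newcommand{\cut}{\mathbin{\backslash\!\backslash}}
\newcommand{\wti}{\widetilde}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\vol}{vol}

\title[The leading coefficient via subharmonicity]{The leading coefficient of the $L^2$-Alexander torsion via subharmonicity}
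\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ben Aribi, Friedl and Herrmann bounded the leading coefficient of the $L^2$-Alexander torsion of a $3$-manifold from below using hyperbolic volumes, and from above by the relative $L^2$-torsion of the complement of a Thurston norm minimizing surface. Duan showed that the upper bound is an equality. We give a short proof of both results. It works with any triangulation containing the surface and rests on the mean value inequality for one subharmonic function.

Applied along a sutured manifold hierarchy, the same argument shows that the relative torsion is defined. The virtual fibering theorem is therefore not needed at any point.
\end{abstract}

\maketitle

\section{Introduction}

We first fix some terminology. Manifolds are smooth, compact and oriented. A subspace is \emph{$\pi_1$-injective} if each of its components is. A $3$-manifold is \emph{admissible} if it is connected and irreducible, has empty or toroidal boundary and infinite fundamental group, and is not a solid torus.

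\subsection{Background on the $L^2$-Alexander torsion}
To an admissible $3$-manifold $N$ and a class $\phi\in H^1(N;\Z)$, Dubois, Friedl and L\"uck \cite{DFL16} associate a function $\tautwo(N,\phi)\colon\R_{>0}\to\R_{\geqslant0}$, the \emph{$L^2$-Alexander torsion}. It is determined up to a factor $t^k$ with $k\in\R$, and the symbol $\doteq$ denotes equality up to such a factor. We write $\JJ(N)$ for the set of JSJ-components of $N$, all of which are admissible, and $\vol(N)$ for the total volume of the hyperbolic ones. We will use three standard facts.

\begin{theorem}\label{thm:known}
Let $N$ be admissible and let $\phi\in H^1(N;\Z)$.
\begin{enumerate}[font=\normalfont]
\item The ordinary $L^2$-torsion of $N$ is $\tautwo(N)=e^{\vol(N)/6\pi}$.
\item $\tautwo(N,\phi)\doteq\prod_{M\in\JJ(N)}\tautwo(M,\phi|_M)$.
\item $\tautwo(N,\phi)(t)\doteq\tautwo(N,\phi)(t^{-1})$.
\end{enumerate}
\end{theorem}

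These are the theorem of L\"uck and Schick \cite[Theorem~0.7]{LS99}, the gluing formula \cite[Theorem~5.5]{DFL16}, and a form of Poincar\'e duality \cite[Theorem~1.1]{DFL15}.

\begin{definition}
If $\tautwo(N,\phi)(t)\sim C\cdot t^k$ as $t\to\infty$, for some $C>0$ and $k\in\R$, then $C(N,\phi):=C$ is the \emph{leading coefficient}.
\end{definition}

Liu \cite[Theorem~1.2]{Liu17} proved that the leading coefficient exists and is at least $1$. We do not assume this, since for integral classes it will come out of the proof.

\subsection{The main results}
The complexity $\chi_-(\Sigma)$ of a surface is the sum of $\max\{0,-\chi\}$ over its components. The \emph{Thurston norm} $x_N(\phi)$ is the least complexity of a properly embedded surface dual to $\phi$. It is a seminorm \cite{Th86}. As in \cite{Her23}, we call such a surface \emph{Thurston norm minimizing} if it has complexity $x_N(\phi)$, is $\pi_1$-injective, and has no sphere or disk components. In an admissible manifold one always exists: compress a surface of least complexity as often as possible, then discard the spheres and disks, which are null-homologous.

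Given a properly embedded surface $S$ in a $3$-manifold $X$, we choose a tubular neighborhood $S\times[-1,1]$ such that the dual class counts upward crossings positively. We put $S_\pm=S\times\{\pm1\}$ and $X\cut S=X\setminus (S\times(-1,1))$. The next result, due to Herrmann \cite{Her23}, gives a meaning to the last term in the main theorem.

\begin{theorem}\label{thm:defined}
If $\Sigma$ is a Thurston norm minimizing surface in an admissible $3$-manifold $N$, then the pair $(N\cut\Sigma,\Sigma_-)$ is $L^2$-acyclic and of determinant class. Thus $\tautwo(N\cut\Sigma,\Sigma_-)$ is a positive real number.
\end{theorem}

Our purpose is to give a short proof of the following theorem.

\begin{theorem}\label{thm:main}
Let $N$ be admissible and let $\Sigma$ be a Thurston norm minimizing surface dual to $\phi\in H^1(N;\Z)$. Then $C(N,\phi)$ exists and
\[
\prod_{\substack{M\in\JJ(N)\\ \phi|_M=0}}e^{\vol(M)/6\pi}
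\ \leqslant\ C(N,\phi)\ =\ \tautwo(N\cut\Sigma,\Sigma_-).
\]
\end{theorem}

With $\leqslant$ in place of $=$, this is the main theorem of Ben Aribi, Friedl and Herrmann \cite[Theorem~1.6]{BFH22}. They conjectured the equality, and Duan proved it \cite[Theorem~1.1]{Du25a}.

\begin{remark}
Our hypotheses lose nothing compared with \cite{BFH22}. There, a norm minimizing surface may not contain spheres, disks, compressible tori or boundary parallel annuli, and $\pi_1$-injectivity is recorded as a consequence \cite[Proposition~3.1]{BFH22}. (Compressible annuli must be understood as excluded too. A tube around a knotted arc cuts off a pair of Euler characteristic $1$, whose torsion is undefined.) In a solid torus these conditions leave only the empty surface, and all three terms equal $1$. If $\pi_1(N)$ is finite, then $N$ is not $L^2$-acyclic and there is no leading coefficient.
\end{remark}

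The idea of the proof is as follows. Triangulate $N$ so that $\Sigma$ is a subcomplex. The simplices of $N$ then correspond to the relative simplices of $(N\cut\Sigma,\Sigma_-)$, and the twisted differential takes the form $P+tQ$, where $P$ is the differential of this pair. We would like to set $t=0$, but the Fuglede--Kadison determinant is in general not continuous. So we let $t$ be complex. A regularization of the logarithm of the determinant is subharmonic in $t$ and depends only on $|t|$, hence it is smallest at $t=0$. This forces the determinant of each differential to be continuous at $0$.

\subsection{Comparison with earlier proofs}
The proof of the upper bound in \cite{BFH22} doubles $N$ to make it closed, and uses an algorithm of Turaev to replace $\Sigma$ by a weighted surface with connected complement. It then builds a special CW-structure and computes square minors of its boundary matrices, once for $t\to0$ and once for $t\to\infty$. The two computations are matched by Liu's theorem that the degree of the torsion is the Thurston norm. Duan \cite{Du25a} keeps the reductions and the first computation. He adds a convergence criterion for square matrices, derived from Liu's convexity theorem for residually finite groups \cite[Theorem~5.1]{Liu17}.

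We need none of these steps, because Proposition~\ref{prop:limit} applies directly to rectangular matrices with kernel, over any group. Moreover, both earlier proofs rely on Theorem~\ref{thm:defined}, which in \cite{Her23} is deduced from Agol's virtual fibering theorem \cite{Ag08}. We deduce it instead from Gabai's hierarchies \cite{Ga83}. Apart from these and from basic $3$-manifold topology, we quote only Theorem~\ref{thm:known} and the textbook facts in Section~\ref{sec:prel}.

Several of the ideas have predecessors. Reading off the relative torsion at $t=0$ is the idea of \cite{BFH22}, as is the reduction of the lower bound to $C(N,\phi)\geqslant1$. Proposition~\ref{prop:limit} is an analogue of Duan's criterion, which also combines upper semicontinuity with an inequality in the opposite direction. In \cite{Du25b} Duan treats the chain complex of a decomposed sutured manifold as a leading term, in the setting of the universal $L^2$-torsion. Subharmonicity of the logarithm of the determinant is due to Brown \cite{Br86}. The inequality we draw from it is of the type known as Jensen's inequality for subdiagonal algebras \cite{Ar67,La05}, and Nayak \cite{Na18} has a general version. We prove the case we need directly. Finally, the induction in Section~\ref{sec:sutured} follows the pattern of Juh\'asz's non-vanishing theorem for sutured Floer homology \cite{Ju08}.

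\subsection*{Organization}
Section~\ref{sec:prel} contains the definitions. In Section~\ref{sec:cut} we determine what happens to the torsion when one cuts along a surface, and in Section~\ref{sec:proof} we deduce Theorem~\ref{thm:main}. Section~\ref{sec:sutured} proves Theorem~\ref{thm:defined}. It can be skipped by a reader who prefers to quote \cite{Her23}.

\section{Preliminaries}\label{sec:prel}

Our reference for $L^2$-invariants is \cite{Lu02}. Signs are as in \cite{DFL16,BFH22}.

\subsection{The rank and the Fuglede--Kadison determinant}
Let $G$ be a countable group. A \emph{morphism} is a bounded $G$-equivariant operator $A\colon\ell^2(G)^m\to\ell^2(G)^n$. The von Neumann trace of an endomorphism is $\tr T=\sum_i\langle Te_i,e_i\rangle$, where $e_i$ is the neutral element in the $i$-th summand. It is norm continuous and positive, and $\tr(TT')=\tr(T'T)$. In particular $\tr(TT')\geqslant0$ if $T$ and $T'$ are positive.

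A morphism $A$ determines a finite measure $\mu_A$ on $(0,\infty)$, concentrated on $(0,\|A\|]$. It assigns to a Borel set the trace of the corresponding spectral projection of $\sqrt{A^*A}$. The \emph{rank} and the \emph{Fuglede--Kadison determinant} of $A$ are
\[
\rk A=\mu_A\big((0,\infty)\big),\qquad
\det A=\exp\int\ln\lambda\,d\mu_A(\lambda)\ \in[0,\infty).
\]
The kernel of $A$ has von Neumann dimension $m-\rk A$, and the closure of its image has dimension $\rk A$. The following fact \cite[Theorem~13.3]{Lu02} will be used only for the lower bound.

\begin{theorem}\label{thm:integral}
If $G$ is residually finite and $A$ is given by a matrix over $\Z[G]$, then $\det A\geqslant1$.
\end{theorem}

\subsection{$L^2$-torsions}
By a \emph{complex} we mean a finite chain complex $(C_*,\partial)$ of morphisms, with $C_p=\ell^2(G)^{n_p}$. Its $L^2$-Betti numbers are
\begin{equation}\label{eq:betti}
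b_p=n_p-\rk\partial_p-\rk\partial_{p+1}\ \geqslant\ 0.
\end{equation}
We call it \emph{det-acyclic} if it is $L^2$-acyclic and of determinant class, that is, if $b_p=0$ and $\det\partial_p>0$ for all $p$. Its torsion is then
\[
\tautwo(C_*,\partial)=\prod_p(\det\partial_p)^{(-1)^p}.
\]
All other complexes are assigned the torsion $0$.

Let $(X,Y)$ be a finite CW-pair with $X$ connected, and let $G=\pi_1(X)$. A tilde denotes the preimage in the universal cover $\wti X$. Orient the cells equivariantly, and let $C_p$ be the Hilbert space having the $p$-cells of $\wti X\setminus\wti Y$ as an orthonormal basis. The cellular differential $\partial\sigma=\sum_\rho[\sigma:\rho]\,\rho$ makes $C_*$ a complex, whose torsion is denoted by $\tautwo(X,Y)$. For disconnected $X$ we multiply over the components. The pair is called det-acyclic if $\tautwo(X,Y)>0$.

For the following formal properties see \cite[Sections~3.2--3.4]{Lu02}, in particular Theorems 3.14 and 3.35 there.

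\begin{lemma}\label{lem:formal}\mbox{}
\begin{enumerate}[font=\normalfont]
\item The torsion is multiplicative under direct sums, and is unchanged by induction along an inclusion of groups.
\item If $D\colon C_*\to C'_*$ is an isomorphism of complexes, then
\[\tautwo(C'_*)=\tautwo(C_*)\cdot\prod_p(\det D_p)^{(-1)^{p+1}}.\]
\item If two complexes in a short exact sequence are det-acyclic, then so is the third.
\item The number $\tautwo(X,Y)$ depends only on the simple homotopy type of the pair. In particular, for manifolds it can be computed from any smooth triangulation.
\end{enumerate}
\end{lemma}

\subsection{Height functions}
Let $(X,Y)$ and $C_*$ be as above and let $\phi\colon G\to\Z$ be a homomorphism. A \emph{height function} assigns an integer $h(\sigma)$ to each cell of $\wti X\setminus\wti Y$, so that $h(g\sigma)=h(\sigma)+\phi(g)$. For $z\in\CC\setminus\{0\}$ we define the morphism
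\begin{equation}\label{eq:twist}
\partial^z\sigma=\sum_\rho[\sigma:\rho]\,z^{h(\rho)-h(\sigma)}\rho .
\end{equation}
On finite chains $\partial^z=z^h\partial z^{-h}$, as in Witten's deformation of the de Rham complex, so $\partial^z$ is a differential. For $t>0$ we put $\tau_h(t)=\tautwo(C_*,\partial^t)$.

If $h'$ is another height function, then $h-h'$ is $G$-invariant, and multiplication by $t^{h-h'}$ is an isomorphism from the complex for $h'$ to the complex for $h$. Lemma~\ref{lem:formal}~(2) gives
\begin{equation}\label{eq:change}
\tau_h(t)=t^k\,\tau_{h'}(t),\qquad
k=\sum_{\sigma\subset X\setminus Y}(-1)^{\dim\sigma}(h'-h)(\sigma).
\end{equation}
Now choose a lift of each cell of $X\setminus Y$, and take the height function that vanishes on these lifts. Then the matrix of $\partial^t$ arises from that of $\partial$ by the substitution $g\mapsto t^{\phi(g)}g$. The torsion of this complex is, by definition, the \emph{$L^2$-Alexander torsion} $\tautwo(X,Y,\phi)(t)$. By \eqref{eq:change}, every $\tau_h$ is therefore a representative of $\tautwo(X,Y,\phi)$. Note that $\tau_h(1)=\tautwo(X,Y)$. We omit $Y$ from the notation when it is empty.

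\section{Cutting along a surface}\label{sec:cut}

\subsection{Radial families}
For a morphism $A$ we put
\[
L(A)=\tfrac12\tr\ln(1+A^*A)=\tfrac12\int\ln(1+\lambda^2)\,d\mu_A(\lambda).
\]
The function $L$ is norm continuous. It determines both the rank and the determinant:
\begin{align}
\rk A&=\lim_{s\to\infty}\frac{L(sA)}{\ln s},\label{eq:rank}\\
\ln\det A&=\inf_{s>0}\big(L(sA)-\rk A\cdot\ln s\big).\label{eq:det}
\end{align}
Indeed, \eqref{eq:rank} holds by dominated convergence. The expression under the infimum in \eqref{eq:det} equals $\frac12\int\ln(s^{-2}+\lambda^2)\,d\mu_A$, so \eqref{eq:det} holds by monotone convergence.

Let $P$ and $Q$ be morphisms with the same source and target. We call the family $P+zQ$, $z\in\CC$, \emph{radial} if the measure $\mu_{P+zQ}$ depends only on $|z|$. In that case $sP+zsQ$ is also radial, for each $s>0$.

\begin{lemma}\label{lem:jensen}
If $P+zQ$ is radial, then $L(P)\leqslant L(P+tQ)$ for all $t>0$.
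\end{lemma}

\begin{proof}
Put $A=P+zQ$, $H=1+A^*A$ and $u(z)=2L(A)=\tr\ln H$. Locally in $z$ we have $\ln H=\ln c-\sum_{n\geqslant1}(1-H/c)^n/n$ for a large constant $c$. Differentiating termwise under the trace, we see that $u$ is smooth and that $du=\tr(H^{-1}dH)$. Since $\partial H/\partial z=A^*Q$ and $\partial H/\partial\bar z=Q^*A$, we obtain
\[
\frac{\partial^2u}{\partial\bar z\,\partial z}
=\frac{\partial}{\partial\bar z}\tr(H^{-1}A^*Q)
=\tr\big(H^{-1}\,Q^*(1-AH^{-1}A^*)Q\big).
\]
Now $1-AH^{-1}A^*=(1+AA^*)^{-1}$, so this is the trace of a product of two positive operators. Hence $u$ is subharmonic, and $u(0)$ is at most the average of $u$ over the circle $|z|=t$. As the family is radial, this average is $u(t)$.
\end{proof}

\begin{proposition}\label{prop:limit}
Let $(C_*,\partial^z)$, $z\in\CC$, be complexes such that each $\partial_p^z=P_p+zQ_p$ is a radial family. If $(C_*,\partial^0)$ is det-acyclic, then so is $(C_*,\partial^t)$ for every $t>0$, and
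\[
\lim_{t\to0^+}\tautwo(C_*,\partial^t)=\tautwo(C_*,\partial^0).
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:jensen} we have
\begin{equation}\label{eq:mono}
L(s\partial^0_p)\leqslant L(s\partial^t_p)\qquad\text{for all }s,t>0.
\end{equation}
So $\rk\partial^0_p\leqslant\rk\partial^t_p$ by \eqref{eq:rank}. The Betti numbers \eqref{eq:betti} vanish for $\partial^0$ and are non-negative for $\partial^t$, so none of these inequalities between ranks is strict. Thus $r_p:=\rk\partial_p^t$ is independent of $t\geqslant0$, and all Betti numbers of $\partial^t$ vanish.

As the rank is constant, \eqref{eq:det} and \eqref{eq:mono} give
\[
-\infty<\ln\det\partial^0_p\ \leqslant\ \ln\det\partial^t_p\ \leqslant\ L(s\partial^t_p)-r_p\ln s
\qquad\text{for all }s,t>0.
\]
In particular $(C_*,\partial^t)$ is det-acyclic. For fixed $s$ and $t\to0^+$, the right-hand side tends to $L(s\partial^0_p)-r_p\ln s$. The infimum of this over $s$ is $\ln\det\partial_p^0$. Hence $\det\partial^t_p\to\det\partial^0_p>0$ for every $p$, and the torsions converge.
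\end{proof}

\subsection{The cutting theorem}
Only the case $Y=\emptyset$ of the next theorem is needed in Section~\ref{sec:proof}. We do not assume that $S$ or $X\cut S$ is connected, or that $\phi$ is primitive or non-zero.

\begin{theorem}\label{thm:cut}
Let $X$ be a connected $3$-manifold and let $S$ be a properly embedded $\pi_1$-injective surface dual to $\phi\in H^1(X;\Z)$. Let $Y\subset\partial X$ be a subsurface with $\partial Y$ transverse to $\partial S$, and put
\[
X'=X\cut S,\qquad Y'=(Y\cap X')\cup S_- .
\]
If $(X',Y')$ is det-acyclic, then $\tautwo(X,Y,\phi)$ has an everywhere positive representative that tends to $\tautwo(X',Y')$ as $t\to0^+$. In particular $(X,Y)$ is det-acyclic.
\end{theorem}

\begin{proof}
Take any smooth triangulation of $X$ in which $S$ and $Y$ are subcomplexes, and let $G=\pi_1(X)$. We verify the hypotheses of Proposition~\ref{prop:limit} in three steps.

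\begin{step1}
There is a height function $h$ for which $\partial^z=P+zQ$.
\end{step1}

Define $f\colon X\to\R/\Z$ by $f(x,s)=s/2$ on $S\times[-1,1]$ and by $f=1/2$ elsewhere. A lift $\tilde f\colon\wti X\to\R$ satisfies $\tilde f(gx)=\tilde f(x)+\phi(g)$ and $\tilde f^{-1}(\Z)=\wti S$. An open simplex either lies in $\wti S$ or misses it. So $h=\lfloor\tilde f\rfloor$ is constant on open simplices and defines a height function.

On the closure of a simplex $\sigma$ the values of $\tilde f$ lie in $[h(\sigma),h(\sigma)+1]$. Hence for each face $\rho$ of $\sigma$ the jump $h(\rho)-h(\sigma)$ is $0$ or $1$. It is $1$ exactly when $\rho$ lies in $\wti S$, $\sigma$ does not, and $\sigma$ approaches $\rho$ from the negative side. Sorting the terms of \eqref{eq:twist} by their jump gives $\partial^z=P+zQ$.

\begin{step2}
$(C_*,P)$ is a complex with torsion $\tautwo(X',Y')$.
\end{step2}

Splitting the triangulation along $S$ gives a triangulation of $(X',Y')$. The open simplices of $X'\setminus Y'$ correspond bijectively to those of $X\setminus Y$, a simplex in $S$ corresponding to its copy in $S_+$. After the splitting, the faces with jump $1$ lie in $S_-$, so they are zero in the relative chain complex. The faces with jump $0$ are unaffected. Therefore $(C_*,P)$ is the $L^2$-chain complex of the $G$-covering of $(X',Y')$ pulled back from $\wti X$.

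Since $S$ is $\pi_1$-injective, so is $X'$, because the vertex groups of a graph of groups embed in its fundamental group \cite[Section~I.5.2]{Se03}. Thus $(C_*,P)$ is the direct sum of the complexes of the components of $(X',Y')$, each induced up to $G$. Now apply Lemma~\ref{lem:formal}~(1).

\begin{step3}
Each family $\partial_p^z$ is radial.
\end{step3}

For $|\zeta|=1$ let $U$ be the unitary operator $\sigma\mapsto\zeta^{h(\sigma)}\sigma$. By \eqref{eq:twist} we have $\partial^{\zeta z}=U\partial^zU^{-1}$. So $U$ conjugates the spectral projections defining $\mu_{\partial^z_p}$ into those defining $\mu_{\partial^{\zeta z}_p}$. The operator $U$ need not be equivariant, but it is diagonal in the basis of simplices. Conjugation by $U$ thus preserves the diagonal entries $\langle T\sigma,\sigma\rangle$ of any operator $T$. Hence corresponding projections have the same trace, and the two measures agree.

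Proposition~\ref{prop:limit} now shows that $\tau_h$ is the required representative. The last assertion is the case $t=1$.
\end{proof}

\section{The proof of the main theorem}\label{sec:proof}

\subsection{The equality in the main theorem}

\begin{proposition}\label{prop:equality}
For $N$, $\phi$ and $\Sigma$ as in Theorem~\ref{thm:main}, the leading coefficient exists and equals $\tautwo(N\cut\Sigma,\Sigma_-)$.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:defined} we can apply Theorem~\ref{thm:cut} with $X=N$, $Y=\emptyset$ and $S=\Sigma$. We get a representative $\tau$ of $\tautwo(N,\phi)$ that tends to $\tautwo(N\cut\Sigma,\Sigma_-)>0$ as $t\to0^+$. By Theorem~\ref{thm:known}~(3) we have $\tau(t)=t^k\tau(t^{-1})$ for some $k$. So $\tau(t)\sim\tautwo(N\cut\Sigma,\Sigma_-)\cdot t^k$ as $t\to\infty$.
\end{proof}

\subsection{The inequality in the main theorem}
The equality leads to a direct proof of Liu's lower bound.

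\begin{lemma}\label{lem:one}
If $N$ is admissible and $\phi\in H^1(N;\Z)$ is non-zero, then $C(N,\phi)\geqslant1$.
\end{lemma}

\begin{proof}
Choose a Thurston norm minimizing surface $\Sigma$ dual to $\phi$ with as few components as possible. Let $W$ be a component of $N\cut\Sigma$ and let $R=W\cap\Sigma_-$. By Proposition~\ref{prop:equality} it suffices to show that $\tautwo(W,R)\geqslant1$.

As $\Sigma\neq\emptyset$, the component $W$ meets $\Sigma_+$ or $\Sigma_-$. In fact it meets both. Otherwise the components of $\Sigma$ adjacent to $W$ would together bound $W$ relative to $\partial N$, and we could discard them.

Triangulate $(W,R)$. Starting at a triangle in $\Sigma_+$ and following a spanning tree of the dual graph, remove all tetrahedra by elementary collapses. This leaves a connected $2$-complex $K\supset R$. Since $R\ne\emptyset$, we can enlarge $R$, by one edge and one new vertex at a time, to a subcomplex $R'\subset K$ that contains all vertices and collapses to $R$. By Lemma~\ref{lem:formal}~(4), the pair $(K,R')$ is det-acyclic with torsion $\tautwo(W,R)$. Its complex is concentrated in degrees $1$ and $2$, so this torsion is the determinant of a single matrix over $\Z[\pi_1(W)]$. The group $\pi_1(W)$ is residually finite \cite{Hem87}, and Theorem~\ref{thm:integral} finishes the proof.
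\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Existence and the equality are Proposition~\ref{prop:equality}. The JSJ-components also have leading coefficients, and Theorem~\ref{thm:known}~(2) gives
\[
C(N,\phi)=\prod_{M\in\JJ(N)}C(M,\phi|_M).
\]
If $\phi|_M=0$, then $\tautwo(M,\phi|_M)$ is represented by the constant $\tautwo(M)$. The corresponding factor is then $e^{\vol(M)/6\pi}$ by Theorem~\ref{thm:known}~(1). All other factors are at least $1$ by Lemma~\ref{lem:one}.
\end{proof}

\section{Taut sutured manifolds}\label{sec:sutured}

In this section we deduce Theorem~\ref{thm:defined} from Theorem~\ref{thm:cut}. We make no use of Section~\ref{sec:proof}.

We recall the necessary notions from \cite{Ga83}. A \emph{sutured manifold} $(W,\gamma)$ is a $3$-manifold with a decomposition $\partial W=R_+\cup\gamma\cup R_-$ into subsurfaces with disjoint interiors. Here $R_+$ and $R_-$ are disjoint, and $\gamma$ consists of tori and of annuli joining $R_+$ to $R_-$. The surface $R(\gamma)=R_+\cup R_-$ is oriented by the outward normal on $R_+$ and by the inward normal on $R_-$. The sutured manifold is \emph{taut} if $W$ is irreducible and $R(\gamma)$ is incompressible, contains no sphere, and has least complexity in its class in $H_2(W,\gamma)$.

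A \emph{decomposition} along a surface $S$ produces a sutured manifold $(W',\gamma')$ with $W'=W\cut S$. We only need to know that $\partial S$ is transverse to $\partial R(\gamma)$ and that, for a suitable labelling of the sides of $S$, the surface $R'_\pm$ is obtained from
\begin{equation}\label{eq:newR}
(R_\pm\cap W')\cup S_\pm
\end{equation}
by removing a collar of part of its boundary. The following is a weak form of Gabai's theorem on hierarchies \cite[Theorems~3.13 and~4.2]{Ga83}.

\begin{theorem}\label{thm:gabai}
Let $(W_0,\gamma_0)$ be a connected taut sutured manifold with non-empty boundary. There is a sequence of decompositions of taut sutured manifolds
\[
(W_0,\gamma_0)\overset{S_1}{\rightsquigarrow}(W_1,\gamma_1)
\overset{S_2}{\rightsquigarrow}\cdots\overset{S_n}{\rightsquigarrow}(W_n,\gamma_n)
\]
ending in a product $F\times[-1,1]$ with $R_\pm=F\times\{\pm1\}$, such that each $S_i$ is connected and no component of $\partial S_i$ bounds a disk in $R(\gamma_{i-1})$.
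\end{theorem}

\begin{proposition}\label{prop:taut}
If $(W,\gamma)$ is a connected taut sutured manifold with non-empty boundary, then $(W,R_-)$ is det-acyclic.
\end{proposition}

\begin{proof}
Take a hierarchy as in Theorem~\ref{thm:gabai}. We first check that each $S=S_i$ is $\pi_1$-injective. If not, then by the loop theorem an essential curve $c$ in the interior of $S_+$ or $S_-$ bounds a disk in $W_i$. By tautness it bounds a disk $E$ in the corresponding surface \eqref{eq:newR}. The two parts of that surface meet along arcs and circles disjoint from $c$. The arcs reach the boundary of the surface, so they miss $E$. The circles are essential in the incompressible surface $R(\gamma_{i-1})$. Hence they are not contractible in $W_{i-1}$, and they miss $E$ too. So $E$ lies in $S_\pm$, which contradicts the choice of $c$.

The product at the end of the hierarchy collapses to its surface $R_-$, so this pair is det-acyclic. Now go back through the hierarchy. At each stage apply Theorem~\ref{thm:cut} to the component $X$ of $W_{i-1}$ containing $S_i$, with $Y=X\cap R_-$. By \eqref{eq:newR}, det-acyclicity passes from stage $i$ to stage $i-1$.
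\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:defined}]
For $\Sigma=\emptyset$ the statement is part of Theorem~\ref{thm:known}~(1), so we assume that $\Sigma\neq\emptyset$. A circle is det-acyclic. By Lemma~\ref{lem:formal} (1), (3) and (4) this has the following consequence.
\begin{itemize}
\item[$(*)$] If $Z$ is an annulus or a solid torus and $Z'\subset Z$ is a disjoint union of $\pi_1$-injective circles or annuli, then $(Z,Z')$ is det-acyclic.
\end{itemize}

Since $\Sigma$ is $\pi_1$-injective and has no spheres or disks, $N\cut\Sigma$ is irreducible and meets $\partial N$ in tori and $\pi_1$-injective annuli. Let $R_\pm$ be the union of $\Sigma_\pm$ with those annuli that have both boundary curves in $\Sigma_\pm$. Let $\gamma$ consist of the other annuli and the tori. This makes $N\cut\Sigma$ a sutured manifold. Any surface in $(N\cut\Sigma,\gamma)$ homologous to $R(\gamma)$ is dual to $\pm2\phi$ in $N$, so its complexity is at least
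\[
2x_N(\phi)=-2\chi(\Sigma)=\chi_-(R(\gamma)).
\]
Thus $R(\gamma)$ has least complexity. Its components with $\chi<0$ are then incompressible, because a compression would lower the complexity. Its annulus components are incompressible as they contain curves that are not contractible in $N$.

Let $W$ be a component of $N\cut\Sigma$. From now on $R_-$ and $\Sigma_-$ denote their intersections with $W$. If $W\cap R(\gamma)$ contains a compressible torus, then $W$ is a solid torus by irreducibility. In this case $\Sigma_-$ consists of $\pi_1$-injective annuli and $(W,\Sigma_-)$ is det-acyclic by $(*)$. Otherwise $W$ is taut, and we consider the exact sequence
\[
0\to C_*(R_-,\Sigma_-)\to C_*(W,\Sigma_-)\to C_*(W,R_-)\to0
\]
with coefficients in $\ell^2(\pi_1(W))$. The first term is a sum of complexes induced from pairs $(Z,\partial Z)$ with $Z$ an annulus, so it is det-acyclic by $(*)$. The last term is det-acyclic by Proposition~\ref{prop:taut}. By Lemma~\ref{lem:formal}~(3), so is the middle term.
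\end{proof}

\begin{remark}
For integral classes we also recover, without virtual fibering, the theorem of Liu \cite{Liu17} and Friedl--L\"uck \cite{FL19} that the degree of $\tautwo(N,\phi)$ is $x_N(\phi)$. In the proof of Theorem~\ref{thm:cut}, applied to $\Sigma\subset N$, replace $h=\lfloor\tilde f\rfloor$ by $h'=\lceil\tilde f\rceil-1$. The differential becomes $P'+t^{-1}Q'$, where $P'$ belongs to the pair $(N\cut\Sigma,\Sigma_+)$. This pair is det-acyclic by Theorem~\ref{thm:defined} applied to $-\Sigma$. So $\tau_{h'}$ has a positive limit at $\infty$, just as $\tau_h$ has one at $0$. Since $h-h'$ is the indicator function of $\wti\Sigma$, formula \eqref{eq:change} gives $\tau_h(t)=t^{-\chi(\Sigma)}\tau_{h'}(t)=t^{x_N(\phi)}\tau_{h'}(t)$.
\end{remark}

\end{document}
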